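\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Wider support for weighted low-lying zeros]{Wider support for the weighted density of low-lying zeros of $\GL(2)$ $L$-functions}
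\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knightly and Reno found the 1-level density of the zeros of holomorphic newform $L$-functions, weighted by a central value $L(\frac12,f\times\chi)$, for test functions with Fourier support in $(-\frac12,\frac12)$. We enlarge this to $(-\frac35,\frac35)$, uniformly in the weight and the level. For fixed weight and prime level $N$ we reach $(-\frac32,\frac32)$, using the recently obtained zero-free half-plane for Dirichlet $L$-functions. In this range the density is symplectic if $\chi$ is trivial. Otherwise it is even or odd orthogonal according to the sign of $\chi(-N)$. We obtain a larger range for almost all prime levels.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic newform of weight $k$ and level $N$, put $Q=k^2N$, and write the nontrivial zeros of $L(s,f)$ as $\frac12+i\gamma_f$. A \emph{test function} is an even Schwartz function $\phi$ whose Fourier transform $\wh\phi$ has compact support. The 1-level density of $f$ is
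\[\D(f,\phi)=\sum_{\gamma_f}\phi\Bigl(\frac{\gamma_f\log Q}{2\pi}\Bigr).\]
Katz and Sarnak \cite{KS} predict that its average over a natural family tends to $\int\phi W_G$ for a classical group $G$. We will meet the densities
\[W_{\Sp}(x)=1-\frac{\sin2\pi x}{2\pi x},\qquad W_{\SO(\mathrm{even})}(x)=1+\frac{\sin2\pi x}{2\pi x},\]
together with $W_{\SO(\mathrm{odd})}=W_{\Sp}+\delta_0$ and $W_{\mathrm O}=1+\frac12\delta_0$. If $\wh\phi$ is supported in $(-1,1)$, then $\phi$ cannot separate the three orthogonal densities, nor can it separate $W_{\Sp}$ from $1-\frac12\delta_0$.

Prompted by work of Kowalski, Saha and Tsimerman \cite{KST}, Knightly and Reno \cite{KR} studied averages weighted by central values. We keep their setting. Fix a primitive real character $\chi$ modulo $D\ge1$ and an integer $r\ge1$ prime to $D$. Let $k\ge4$ be even, let $N$ be $1$ or a prime not dividing $rD$, and let $\F$ be the set of newforms of weight $k$ and level $N$. Put
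\[w_f=\frac{L(\frac12,f\times\chi)|a_f(r)|^2}{\|f\|^2},\qquad
\D_{k,N}(\phi)=\frac{\sum_{f\in\F}w_f\D(f,\phi)}{\sum_{f\in\F}w_f}.\]
(The gamma factor included in the weights of \cite{KR} cancels in the quotient.) Call $(k,N)$ \emph{admissible} if $N=1$ and $\chi(-1)=i^k$, or if $N$ is prime and $\chi(-1)=-i^k$. These are the two families of \cite[Theorem 1.1]{KR}. The formula we are after is
\begin{equation}\label{goal}
\D_{k,N}(\phi)=\int_{-\infty}^\infty\phi(x)W_G(x)\,dx+O\Bigl(\frac{\log\log3N}{\log Q}\Bigr)
\end{equation}
as $Q\to\infty$, where
\[G=\begin{cases}\Sp&\text{if $\chi$ is trivial,}\\
\SO(\mathrm{even})&\text{if $\chi$ is nontrivial and $\chi(-N)=1$,}\\
\SO(\mathrm{odd})&\text{if $\chi$ is nontrivial and $\chi(-N)=-1$.}\end{cases}\]

Knightly and Reno proved \eqref{goal} for admissible pairs and support in $(-\frac12,\frac12)$. For fixed $k$ they allow $(-1+\frac1k,1-\frac1k)$. Wei, Yang and Zhao \cite{WYZ} extended the case of trivial $\chi$ to Hilbert modular forms and to the second and third powers of the central value, in accordance with a conjecture of Fazzari \cite{Fa}. For the first power their support is again $(-\frac12,\frac12)$. Applied one prime at a time, the known estimates for the twisted first moment (see \cite[\S2.1]{WYZ}) allow support $(-\alpha,\alpha)$ with $Q^\alpha\le kN$. This means $\alpha=\frac12$ in level $1$ and $\alpha=1$ for fixed weight. We pass both limits.

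\begin{theorem}\label{T1}
If $\wh\phi$ is supported in $(-\frac35,\frac35)$, then \eqref{goal} holds as $N+k\to\infty$ through admissible pairs.
\end{theorem}

Theorem \ref{T1} is unconditional. The other two theorems use the following statement.
\begin{itemize}
\item[(Z)] There is a constant $\Theta\in[\frac12,1)$ such that no Dirichlet $L$-function vanishes in the half-plane $\Re s>\Theta$.
\end{itemize}
This is proved with $\Theta=\frac78$ in \cite[Theorem 1.1]{OAI}; see also \cite{Liu}. As these are recent preprints, we name (Z) wherever it is used. The value of $\Theta$ does not affect the support.

\begin{theorem}\label{T2}
Given \textup{(Z)}, the following hold.
\begin{enumerate}
\item[(a)] Fix any even $k\ge4$. If $\wh\phi$ is supported in $(-\frac32,\frac32)$, then \eqref{goal} holds as $N\to\infty$ through the primes.
\item[(b)] Fix $0\le\lambda<1$ and let $\alpha=\max(\frac35+\frac{3\lambda}{10},\frac12+\lambda)$. If $\wh\phi$ is supported in $(-\alpha,\alpha)$, then \eqref{goal} holds as $N+k\to\infty$ through admissible pairs with $N\ge Q^\lambda$. For $\lambda\le\frac17$ this does not require \textup{(Z)}.
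\end{enumerate}
\end{theorem}

For the last theorem, let $0\le\vartheta\le\frac16$ be such that
\begin{equation}\label{weyl}
L(\tfrac12+it,\psi)\ll_\e(q(1+|t|))^{\vartheta+\e}
\end{equation}
for all $q$ and all primitive $\psi$ modulo $q$. Petrow and Young \cite[Theorem 1.1]{PY} proved this with $\vartheta=\frac16$.

\begin{theorem}\label{T3}
Fix any even $k\ge4$, let $\alpha=2-\frac{2\vartheta}{1+4\vartheta}$, and let $\wh\phi$ be supported in $(-\alpha,\alpha)$. Given \textup{(Z)}, there is $\eta>0$ such that \eqref{goal} holds for all but $O(N_0^{1-\eta})$ primes $N\le N_0$. Thus we may take $\alpha=\frac95$, and the Lindel\"of hypothesis for Dirichlet $L$-functions gives $\alpha=2$.
\end{theorem}

\begin{remarks}
(1) For nontrivial $\chi$, the density in \cite{KR} is given as $W_{\mathrm O}$. Theorem \ref{T2} shows that this description fails beyond $(-1,1)$. The main term in \eqref{goal} is $\int\phi W_{\mathrm O}-\chi(-N)\int_1^\infty\wh\phi$, so in general there is no limit as $N$ runs over all primes. The reason is that $w_f$ vanishes unless $f$ has root number $\chi(-N)$.

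(2) A proof of the Riemann hypothesis for Dirichlet $L$-functions has very recently been announced; see the introduction of \cite{CDF2}. It would give $\alpha=2$ in Theorem \ref{T3}. We do not use it.

(3) Without central values in the weights, Iwaniec, Luo and Sarnak \cite{ILS} reach $(-1,1)$ for a single weight in level $1$, and, on GRH, $(-2,2)$ for fixed weight and every large prime level. We have not been able to prove either statement for $\D_{k,N}$. Our argument for an individual level stops at $\frac32$ even on GRH.
\end{remarks}

The proofs begin with an exact formula for the weighted average of $\lambda_f(n)$, given in \S\ref{avg}. The theorems are deduced in \S\ref{llz} from Proposition \ref{key}, which describes the sum over primes of the off-diagonal part of this formula.

In the level aspect (\S\ref{level}) we expand in Dirichlet characters, and as in \cite{ILS} the principal character produces the transition at $\pm1$. Zero-density estimates and Dirichlet polynomials were used as substitutes for GRH in problems of this kind in \cite{DFS} and \cite{CDF1}. We combine them with cancellation in the sum over the lower left entries of the matrices in $\Gamma_0(N)$.

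In the weight aspect (\S\ref{weight}) we estimate exponential sums over primes. Bilinear sums are treated with a device of Heath-Brown \cite{HB}. The remaining sums involve the divisor function, and we bound them through a fourth moment estimate obtained by Jutila's method \cite{Ju}.

\section{Preliminaries}

We write $e(x)=e^{2\pi ix}$ and $\ang t=1+|t|$, and $a\sim A$ means $A\le a<2A$. The divisor function is $\tau_2$, the Gauss sum is $\tau(\chi)$, and the Ramanujan sum is $S(l,0;m)$. We fix a smooth function $U$ supported in $[\frac12,2]$ with $\sum_{j\in\mathbf Z}U(x/2^j)=1$ for $x>0$. Implied constants may depend on $\chi$, $r$, $\phi$ and fixed exponents. They do not depend on $k$ unless $k$ is said to be fixed.

Put $\kappa=k/2$ and $\nu=\kappa-\frac12$, and for $z>0$ let
\[\J(z)=\sqrt z\,J_\nu(z),\qquad\Delta(z)=1-\kappa(\kappa-1)z^{-2}.\]
Then $\J''+\Delta\J=0$. Where $\Delta>0$, the Liouville--Green approximation (see \cite{Kr}) gives
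\begin{equation}\label{LG}
\J(z)=\sqrt{2/\pi}\,\Delta^{-1/4}\cos\Omega(z)+O(k^{-1}\Delta^{-7/4}),\qquad\Omega'=\Delta^{1/2}.
\end{equation}
We also have
\begin{equation}\label{Jb}
\begin{gathered}
|\J(z)|\le(ez/2\nu)^\kappa,\qquad\J(z)\ll k^{1/6},\\
|\J(z)|\le\sqrt\nu\exp\bigl(-\tfrac\nu3(1-z^2/\nu^2)^{3/2}\bigr)\quad(z\le\nu).
\end{gathered}
\end{equation}
The first and third bounds follow from \cite[10.14.4--5]{DLMF}. The second follows from \eqref{LG} and Landau's bound $J_\nu\ll\nu^{-1/3}$ \cite{La}.

Define
\[G(\xi)=\frac{(-2\pi i\xi)^\kappa}{\Gamma(\kappa)}\int_0^1(w(1-w))^{\kappa-1}e(\xi w)\,dw.\]
For real $\xi$, Poisson's integral for $J_\nu$ gives
\begin{equation}\label{GJ}
G(\xi)=\sqrt{2\pi}\,(-i\operatorname{sgn}\xi)^\kappa e(\xi/2)\J(\pi|\xi|).
\end{equation}
Integration by parts shows that $G$ is bounded in the closed upper half-plane. Rotating to the imaginary axis and interchanging the integrals, we find for $0<\Re s<\kappa$ that
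\begin{equation}\label{mellin}
g_\pm(s):=\int_0^\infty G(\pm\xi)\xi^{-s-1}d\xi=(2\pi)^se^{\mp\pi is/2}\,\frac{\Gamma(s)\Gamma(\kappa-s)}{\Gamma(\kappa+s)}.
\end{equation}
By Stirling's formula, for fixed $0<\sigma\le\frac74$,
\begin{equation}\label{gb}
g_\pm(\sigma+it)\ll\ang t^{\sigma-1/2}(k+|t|)^{-2\sigma}.
\end{equation}
Since $g_+(1)+g_-(1)=0$, we have
\begin{equation}\label{zero}
\int_\R G(y/c)\,dc=0\qquad(y>0).
\end{equation}

We need three facts about the primitive characters $\psi$ of conductor at most $q_0$. Let $T\ge1$ and $H=q_0^2T$. By \cite[Theorems 7.1 and 10.1]{Mo},
\begin{align}
\label{LS}\sum_\psi\int_{-T}^T\Bigl|\sum_{n\le x}a_n\psi(n)n^{it}\Bigr|^2dt&\ll(H+x)\sum_{n\le x}|a_n|^2,\\
\label{L2}\sum_\psi\int_{-T}^T|L(\tfrac12+it,\psi)|^2dt&\ll H^{1+\e}.
\end{align}
For $0\le u\le\frac12$, the total number of zeros of the $L(s,\psi)$ with real part at least $1-u$ and height at most $T$ is
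\begin{equation}\label{ZD}
\ll H^{\theta(u)+\e},\qquad\theta(u)=\min\Bigl(\frac{12u}5,\frac{3u}{1+u}\Bigr),
\end{equation}
by Huxley \cite{Hu} and Montgomery \cite[Theorem 12.2]{Mo}.

\section{Weighted averages of Hecke eigenvalues}\label{avg}

For any $f\in S_k(N)$ put $\lambda_f(n)=a_f(n)n^{-(k-1)/2}$, and let $L(s,f\times\chi)$ be the continuation of $\sum\chi(n)\lambda_f(n)n^{-s}$. With the unnormalized Petersson norm, define
\[\M(n)=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_f\frac{L(\frac12,f\times\chi)\ol{\lambda_f(n)}}{\|f\|^2},\]
where $f$ runs over an orthogonal basis of $S_k(N)$. Formulas of the following kind are known; see \cite[Theorem 3.1]{BF} for trivial $\chi$ and \cite{JK} for twists. We give a proof because the exact shape of the character sum matters.

\begin{proposition}\label{exact}
Let $\mathfrak e=1+i^k\chi(-1)$ if $N=1$, and $\mathfrak e=1$ otherwise. Then $\sqrt n\,\M(n)=\mathfrak e\chi(n)+E(n)$, where
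\begin{align*}
E(n)&=\frac1{\tau(\chi)}\sum_{m\ge1}\ \sum_{c\ne0,\ N|c}K(n;c,m)\,G\Bigl(\frac{nD}{cm}\Bigr),\\
K(n;c,m)&=\sum_{\substack{x\bmod m\\(x,m)=1}}\chi\Bigl(\frac{c+Dx}m\Bigr)e\Bigl(\frac{n\bar x}m\Bigr).
\end{align*}
Here $\chi$ is taken to be zero at non-integers.
\end{proposition}

\begin{proof}
Let $u$ run over representatives of $(\mathbf Z/D\mathbf Z)^*$, and consider the functional
\[f\mapsto\sum_u\chi(u)\int_0^\infty f(\tfrac uD+iy)y^{\kappa-1}dy=\tau(\chi)(2\pi)^{-\kappa}\Gamma(\kappa)L(\tfrac12,f\times\chi).\]
Apply it to the Poincar\'e series $\sum(cz+d)^{-k}e(n\gamma z)$, where $\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ runs over $\Gamma_\infty\backslash\Gamma_0(N)$. The spectral expansion gives $\tau(\chi)\Gamma(\kappa)(2\pi n)^{-\kappa}\sqrt n\,\M(n)$. We compute the result termwise as a multiple of $\tau(\chi)\Gamma(\kappa)(2\pi n)^{-\kappa}$.

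Put $v=au+bD$ and $m=cu+dD$, so that $am-cv=D$. The terms with $c=0$ give $\chi(n)$. Terms with $m=0$ occur only if $N=1$. For them we may take $(c,d)=(D,-u)$, so $\gamma(\frac uD+iy)\equiv-\frac{\bar u}D+\frac i{D^2y}\pmod 1$, and they give $i^k\chi(-n)$.

The other terms are absolutely summable, being $O_k(|cm|^{-\kappa})$. Choose the sign of $\gamma$ so that $m>0$, and substitute $w=icy/(m/D+icy)$. Then
\[\gamma z=\frac vm+\frac{wD}{cm},\qquad\frac{y^{\kappa-1}dy}{(cz+d)^k}=\Bigl(\frac D{icm}\Bigr)^\kappa(w(1-w))^{\kappa-1}dw,\]
and $w$ runs along an arc from $0$ to $1$. Hence the term gives $\tau(\chi)^{-1}\chi(u)e(nv/m)G(nD/cm)$.

Choose integers $x,x'$ with $vx+mx'=1$. Then $(a,c)=u'(v,m)+D(x',-x)$, where $u'=ax+cx'=(c+Dx)/m$. Since $(v,m)\equiv u(a,c)\pmod D$, we have $uu'\equiv1$, so $\chi(u)=\chi(u')$. Conversely, suppose that $c$, $m$ and $x\bmod m$ are given and that $u'$ is an integer prime to $D$. The same relations then determine $u$ and the coset of $\gamma$.
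\end{proof}

The sum $K$ has at most $D$ nonzero terms, and it vanishes unless $(c,m)\mid D$. Replacing $x$ by $tx$ shows that
\begin{equation}\label{hom}
K(n;tc,m)=\chi(t)K(n\bar t;c,m)\qquad\text{if }(t,m)=1.
\end{equation}
By \eqref{GJ}, $E(n)\ll\sum_{j\ge1}\tau_2(j)|\J(\pi Dn/Nj)|$. So \eqref{Jb} gives
\begin{equation}\label{triv}
E(n)\ll k^{1/6}\Bigl(\frac n{kN}\Bigr)^{1+\e},\qquad E(n)\ll\Bigl(\frac n{kN}\Bigr)^2\quad\text{if }n\le\frac{kN}{20D}.
\end{equation}

From now on $l$ is one of the numbers $d^2$ with $d\mid r$. Averaging the additive characters in $E(lp)$ over the reduced residue classes leads to the function
\[\Phi(x)=\frac1{\tau(\chi)}\sum_{m\ge1}\ \sum_{c\ne0,\ N|c}\frac{S(l,0;m)}{\varphi(m)}K(0;c,m)\,G\Bigl(\frac{lDx}{cm}\Bigr).\]
It obeys the bounds \eqref{triv} with $n=lx$. Put $\iota=-1$ if $\chi$ is trivial and $\iota=\chi(-N)$ otherwise.

\begin{proposition}\label{mt}
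If $N$ is prime, then for every test function $\phi$,
\[\frac1{\log Q}\int_0^\infty\wh\phi\Bigl(\frac{\log x}{\log Q}\Bigr)\Phi(x)\frac{dx}x=\frac\iota2\int_1^\infty\wh\phi(y)\,dy+O\Bigl(\frac1{\log Q}\Bigr).\]
\end{proposition}

\begin{proof}
Removing the condition $(x,m)=1$ by M\"obius inversion gives
\[K(0;c,m)=\sum_{d|(c,m)}\mu(d)\sum_{\substack{j\bmod D\\jm/d\equiv c/d\bmod D}}\chi(j)=\sum_{d|(c,m)}\mu(d)\chi\Bigl(\frac{cm}{d^2}\Bigr),\]
because by primitivity the sum over $j$ vanishes unless $(m/d,D)=1$. Recall that the terms of $\Phi$ with $N\mid m$ vanish. We apply Mellin inversion with \eqref{mellin}, sum over $c$, and use the functional equation
\[\Gamma(s)\bigl(e^{-\pi is/2}+\chi(-1)e^{\pi is/2}\bigr)L(s,\chi)=\chi(-1)\tau(\chi)(2\pi/D)^sL(1-s,\chi).\]
This yields $\Phi(x)=\frac1{2\pi i}\int_{(3/2)}F(s)x^sds$, where
\begin{align*}
F(s)&=\chi(-N)\Bigl(\frac{4\pi^2l}N\Bigr)^s\frac{\Gamma(\kappa-s)}{\Gamma(\kappa+s)}L(1-s,\chi)\mathcal Z(s),\\
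\mathcal Z(s)&=\sum_{(m,N)=1}\frac{S(l,0;m)}{\varphi(m)m^s}\sum_{d|m}\frac{\mu(d)\chi(m/d)}{d^s}.
\end{align*}
If $p\ne N$ and $p^j\,\|\,l$ with $j\ge0$, the Euler factor of $\mathcal Z$ at $p$ is
\[1+(\chi(p)-p^{-s})\Bigl(\sum_{i=1}^j\chi(p^{i-1})p^{-is}-\frac{\chi(p^j)p^{-(j+1)s}}{p-1}\Bigr).\]
Since $\chi(p^j)=1$, its value at $s=0$ is $(p-\chi(p))/(p-1)$. It follows that
\[\mathcal Z(s)=\frac{\zeta(1+2s)}{L(1+s,\chi)}\mathcal Z_1(s),\]
where $\mathcal Z_1$ is holomorphic and uniformly bounded for $\Re s\ge-\frac18$, and $\mathcal Z_1(0)=1+O(1/N)$.

As $s\to0$, the quotient $\chi(-N)L(1-s,\chi)/L(1+s,\chi)$ tends to $\iota$. On the imaginary axis it has modulus $1$, and so does the quotient of gamma functions, which equals $k^{-2it}(1+O(|t|))$ for $s=it$ with $|t|\le1$. Therefore
\[F(s)-\frac{\iota\mathcal Z_1(0)}{2s}Q^{-s}\]
is holomorphic for $0\le\Re s\le\frac32$, and is $O(\ang t)$ at $s=it$.

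The left side of the proposition equals $\frac1{2\pi i}\int_{(3/2)}F(s)\phi(\frac{s\log Q}{2\pi i})ds$. Moving to $\Re s=0$, we see that the above difference contributes $O(1/\log Q)$. By Perron's formula, $Q^{-s}/s$ contributes $\int_1^\infty\wh\phi$.
\end{proof}

Let $W$ be smooth and supported in $[\frac12,2]$, with $W^{(j)}\ll_j1$. For $P>0$ put
\[\mathcal S(P)=\sum_p\frac{\log p}pW\Bigl(\frac pP\Bigr)E(lp),\qquad\RR(P)=\mathcal S(P)-\int_0^\infty W\Bigl(\frac xP\Bigr)\Phi(x)\frac{dx}x.\]

\begin{proposition}\label{key}
For each $\eta>0$ there is $\eta'>0$ for which the following hold.
\begin{enumerate}
\item[(a)] If $P\le Q^{-\eta}\min(k^{6/5}N^{9/10},Q^{2/3})$, then $\mathcal S(P)\ll Q^{-\eta'}$.
\item[(b)] Given \textup{(Z)}, if $N$ is prime and $P\le kN^{3/2}Q^{-\eta}$, then $\RR(P)\ll Q^{-\eta'}$.
\item[(c)] Given \textup{(Z)}, if $k$ is fixed, $\alpha$ is as in Theorem \ref{T3} and $P\le N_0^{\alpha-\eta}$, then the sum of $|\RR(P)|^2$ over the primes $N\sim N_0$ is $O(N_0^{1-\eta'})$. Here $W$ may depend on $N$.
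\end{enumerate}
\end{proposition}

The proof occupies \S\ref{level} and \S\ref{weight}.

\section{Low-lying zeros}\label{llz}

We now deduce the three theorems. Let $\wh\phi$ be supported in $[-\alpha_0,\alpha_0]$, with $\alpha_0$ in the stated range. In every case $Q^{\alpha_0}\ll k^{6/5}N^2Q^{-\eta}$ for some $\eta>0$. The explicit formula \cite[Lemma 4.1]{ILS} reads
\[\D(f,\phi)=\wh\phi(0)+\frac{\phi(0)}2-2\sum_{j=1}^2\sum_{p\nmid rN}\frac{\lambda_f(p^j)\log p}{p^{j/2}\log Q}\wh\phi\Bigl(\frac{j\log p}{\log Q}\Bigr)+O\Bigl(\frac{\log\log3N}{\log Q}\Bigr),\]
where the primes dividing $r$ have been put into the error term. This error term survives averaging because $w_f\ge0$ \cite{Gu}.

Suppose that $N$ is prime. The oldforms are spanned by the pairs $g$, $g_N=N^{k/2}g(Nz)$, with $g$ an eigenform of level $1$. We have $L(\frac12,g_N\times\chi)=\chi(N)L(\frac12,g\times\chi)$. For admissible $(k,N)$ these values vanish, as observed in \cite{KR}, so the oldforms contribute nothing to $\M(n)$. If instead $k$ is fixed, then $\|g\|^2=\|g_N\|^2\asymp N$, and the cosine of the angle between $g$ and $g_N$ is $\lambda_g(N)\sqrt N/(N+1)$ (see \cite[\S2]{ILS}). The oldforms then contribute $O(\tau_2(n)/N)$ to $\M(n)$ for $(n,N)=1$. Their total effect below is $O(N^{\alpha_0/2-1})$, so we omit it.

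Since $\lambda_f(r)^2=\sum_{d|r}\lambda_f(d^2)$, Proposition \ref{exact} shows that for $(n,rN)=1$,
\[\frac{\sum_{f\in\F}w_f\lambda_f(n)}{\sum_{f\in\F}w_f}=\frac1{\sqrt n}\cdot\frac{\sum_{d|r}d^{-1}\bigl(\mathfrak e\chi(n)+E(d^2n)\bigr)}{\sum_{d|r}d^{-1}\bigl(\mathfrak e+E(d^2)\bigr)}.\]
Here $\mathfrak e\in\{1,2\}$, and $E(d^2)\ll Q^{-1}$ by \eqref{triv}. Also by \eqref{triv},
\[\sum_{p^2\le Q^{\alpha_0}}\frac{\log p}{p^2}\bigl(1+|E(lp^2)|\bigr)\ll1+\frac{k^{1/6}Q^{\alpha_0/2+\e}}{kN}\ll1.\]
So the terms with $j=2$ contribute $O(1/\log Q)$. At the same cost we may restore the primes dividing $rN$ to the sums of $\chi(p)$ and $E(lp)$. Mertens' estimates give
\[\sum_p\frac{\chi(p)\log p}{p\log Q}\wh\phi\Bigl(\frac{\log p}{\log Q}\Bigr)=\mathbf 1_{D=1}\frac{\phi(0)}2+O\Bigl(\frac1{\log Q}\Bigr).\]

We claim that
\begin{equation}\label{off}
\sum_p\frac{E(lp)\log p}{p\log Q}\wh\phi\Bigl(\frac{\log p}{\log Q}\Bigr)=\frac\iota2\int_1^\infty\wh\phi+O\Bigl(\frac1{\log Q}\Bigr).
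\end{equation}
Split the sum into $O(\log Q)$ dyadic pieces, using $W(x)=U(x)\wh\phi(\frac{\log xP}{\log Q})$.

In Theorem \ref{T1}, and in Theorem \ref{T2}(b) with $\lambda\le\frac17$, we have $Q^{3/5+3\lambda/10}\le k^{6/5}N^{9/10}$ and $\alpha_0<\frac9{14}<\frac23$. So Proposition \ref{key}(a) applies, and the integral in \eqref{off} is zero. In the rest of Theorem \ref{T2} we use Propositions \ref{key}(b) and \ref{mt}, noting that $Q^{1/2+\lambda}\le kN^{3/2}$. In Theorem \ref{T3} we use Propositions \ref{key}(c) and \ref{mt}, and discard the exceptional $N$ by Chebyshev's inequality. This proves \eqref{off}.

Since $\mathfrak e=1$ for prime $N$, we conclude that
\[\D_{k,N}(\phi)=\wh\phi(0)+\Bigl(\frac12-\mathbf 1_{D=1}\Bigr)\phi(0)-\iota\int_1^\infty\wh\phi+O\Bigl(\frac{\log\log3N}{\log Q}\Bigr).\]
This is \eqref{goal}, because $\int_1^\infty\wh\phi=\frac12\phi(0)-\int\phi(x)\frac{\sin2\pi x}{2\pi x}dx$. \qed

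\section{Proof of Proposition \ref{key}: the level aspect}\label{level}

By \eqref{triv} we may assume that $P\ge Q^{1/4}$.

\subsection{Separation of variables}
Write the variable $c$ in $E$ and $\Phi$ as $Nc_0c$, where $0<c_0\mid D^\infty$ and $(c,D)=1$. The term vanishes unless $(Nc,m)=1$, and then \eqref{hom} applies with $t=Nc$. For $(x,m)=1$, expand
\[K(lx;c_0,m)=\sum_{\psi\bmod m}b(\psi)\psi(x).\]
For the principal character, $b(\psi)=S(l,0;m)K(0;c_0,m)/\varphi(m)$. If $\psi$ has conductor $q$, the evaluation of Gauss sums \cite[Theorem 9.12]{MV} gives $b(\psi)\ll q^{1/2}/\varphi(m)$. The terms of $E(lp)$ with $p\mid m$ contribute $\ll\sum_j\tau_2(j)|\J(\pi lD/Nj)|\ll Q^{-1}$.

Let $\psi'=\chi\ol\psi$, a character modulo $mD$. Let $\delta_\psi$ be $1$ if $\psi$ is principal and $0$ otherwise, and let $\delta'_\psi$ be the mean value of $\psi'$. Up to $O(Q^{-1})$,
\begin{multline*}
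\RR(P)=\frac1{\tau(\chi)}\sum_{c_0,m}\sum_{\psi\bmod m}b(\psi)\psi'(N)\Bigl(\sum_p\psi(p)\log p-\delta_\psi\int_0^\infty dp\Bigr)\\
\Bigl(\sum_{c\ne0}\psi'(c)-\delta'_\psi\int_\R dc\Bigr)\frac{W(p/P)}pG\Bigl(\frac{lDp}{Nc_0mc}\Bigr).
\end{multline*}
The integral over $c$ could be inserted because it vanishes, by \eqref{zero}.

Now split according to the sign of $c$, and insert $U(|c|/C)$ with $C=2^j$, $j\in\mathbf Z$. The argument of $G$ is $\pm Xy$, where $X=lDP/(Nc_0mC)$ and $y=pC/(P|c|)$. Fix $U_1\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac18,4]$, and write
\[G(\pm Xy)U_1(y)=\int_\R\omega(t)y^{it}dt.\]
The function $\omega$ is a convolution of $g_\pm(s)X^s$ with the Mellin transform of $U_1$. So by \eqref{gb}, for each fixed $0<\sigma\le\frac74$,
\begin{equation}\label{om}
\omega(t)\ll\ang t^{-1/2}\Bigl(\frac{P\ang t}{Nc_0mC(k+|t|)^2}\Bigr)^\sigma.
\end{equation}
Up to sign, the two parentheses now produce $\int\omega(t)A(\psi,t)B(\psi,t)dt$, where
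\begin{align*}
A(\psi,t)&=\sum_p\frac{\psi(p)\log p}pW\Bigl(\frac pP\Bigr)\Bigl(\frac pP\Bigr)^{it}-\delta_\psi\int_0^\infty W(x)x^{it}\frac{dx}x,\\
B(\psi,t)&=\sum_{c\ge1}\psi'(c)U\Bigl(\frac cC\Bigr)\Bigl(\frac cC\Bigr)^{-it}-\delta'_\psi C\int_0^\infty U(x)x^{-it}dx.
\end{align*}

Passing to the primitive character and adding the higher prime powers changes $A$ by $O((mP)^\e P^{-1/2})$. The explicit formula for Dirichlet $L$-functions then gives
\begin{equation}\label{Az}
A(\psi,t)\ll(mP\ang t)^\e P^{-1/2}+\sum_{\substack{L(\beta+i\gamma,\psi)=0\\\beta\ge1/2}}\frac{P^{\beta-1}}{\ang{\gamma+t}^{10}}.
\end{equation}

If $C<1$, the sum in $B$ is empty. Then $B=0$ unless $\psi$ is induced by $\chi$, in which case $B\ll C\ang t^{-10}$. By (Z), \eqref{Az} and \eqref{om} with small $\sigma$, these terms contribute $O(P^{\Theta-1+\e})$. So assume that $C\ge1$.

Write $m=qm'$, where $q$ is the conductor of $\psi$. A \emph{block} consists of the terms with $c_0$, $m'$, $C$ and the sign of $c$ fixed, and with $q\sim q_0$ and $\ang t\sim T$, for powers of two $q_0,T\ge1$. Its characters correspond to the primitive characters of conductor $q\sim q_0$. Put
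\[V=q_0T,\qquad H=q_0^2T.\]
In this section $\preceq$ means $\ll$ up to a factor $(m'VCP)^\e$.

By \eqref{Az}, \eqref{ZD} and (Z), with Cauchy's inequality when $j=2$,
\begin{equation}\label{Am}
\sum_\psi\int|A|^jdt\preceq\max_{1-\Theta\le u\le1/2}H^{\theta(u)}P^{-ju}\qquad(j=1,2).
\end{equation}
The term subtracted in $B$ is the residue from the pole of $L(s,\psi')$. Hence $B$ is a Mellin integral of $L(s+it,\psi')$ over any line $0<\Re s<1$. The trivial bound, \eqref{weyl} and the convexity bound give
\begin{equation}\label{Bb}
B\preceq\min(C,\ C^{1/2}V^\vartheta,\ V^{1/2}).
\end{equation}

\subsection{Proof of part (b)}
Put $Y=P^{(1-\eta)/3}$ and $Z=q_0CT^{1/3}$. The hypothesis on $P$ implies $P/(Nk^{2/3})\le Y$. Also $(k+T)^2\ge k^{2/3}T^{4/3}$. So by \eqref{om} a block contributes
\begin{equation}\label{blk}
\preceq\frac1{m'}\Bigl(\frac Y{c_0m'Z}\Bigr)^\sigma\mathcal B,\qquad\mathcal B=V^{-1/2}\sum_\psi\int|AB|\,dt.
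\end{equation}

\begin{lemma}\label{Blem}
There is $\eta_1>0$, depending only on $\eta$ and $\Theta$, such that $\mathcal B\preceq P^{-\eta_1}(1+Z/Y)^{3/2}$.
\end{lemma}

Granting this, take $\sigma$ small when $c_0m'Z\le Y$, and $\sigma=\frac74$ otherwise. Since $VC\le Z^3$, the sum of \eqref{blk} over all blocks converges and is $O(P^{-\eta_1/2})$. This proves (b).

\begin{proof}[Proof of Lemma \ref{Blem}]
\emph{Case 1: $H\le P^{0.41}$.} We have $H^{12u/5}P^{-u}\le P^{-0.016u}$. So \eqref{Am} and the bound $B\preceq V^{1/2}$ give $\mathcal B\preceq P^{-0.016(1-\Theta)}$.

\emph{Case 2: $P^{0.41}<H\le P^{0.45}$.} The function $H^{3u/(1+u)}P^{-u}$ decreases for $u\ge\frac14$. Hence \eqref{Am} with $j=1$ is $\preceq1+H^{3/5}P^{-1/4}$. By \eqref{Bb} with $\vartheta=\frac16$,
\[V^{-1/2}B\preceq Z^{1/2}q_0^{-5/6}T^{-1/2}\le(Z/Y)^{1/2}P^{1/6}H^{-5/12}.\]
Therefore
\[\mathcal B\preceq(Z/Y)^{1/2}\bigl(P^{1/6}H^{-5/12}+H^{11/60}P^{-1/12}\bigr)\ll(Z/Y)^{1/2}P^{-1/1200}.\]

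\emph{Case 3: $H>P^{0.45}$.} We first show that
\begin{equation}\label{vau}
\sum_\psi\int|AB|\,dt\preceq HC^{1/2}P^{-1/2}+H^{1/2}C^{1/2}P^{-1/6}+H^{1/2}CP^{-1/4}+C.
\end{equation}
The integrals subtracted in $A$ and $B$ occur for at most two characters and decay rapidly in $t$. They contribute $O(C)$, and we drop them. Then $\ol B$ is a Dirichlet polynomial of the shape in \eqref{LS}, with coefficients $\chi(c)U(c/C)\mathbf 1_{(c,m')=1}$. In $A$ we pass to the primitive character and to $\Lambda(n)$. By \eqref{LS} the cost is within \eqref{vau}.

Apply Vaughan's identity with both parameters equal to $P^{1/3}$. After a dyadic subdivision and Mellin inversion of $W$, each bilinear piece is a product of polynomials of lengths $P_1\le P_2$, with $P_1P_2\asymp P$ and $P_1\gg P^{1/3}$. Join $\ol B$ to the shorter one. By Cauchy's inequality and \eqref{LS}, the piece contributes
\[\preceq(C/P)^{1/2}(H+P_1C)^{1/2}(H+P_2)^{1/2}.\]
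This is within \eqref{vau}, since $P_1\ll P^{1/2}$ and $P_2\ll P^{2/3}$.

In the other pieces one variable is at most $P^{1/3}$ and the other has smooth coefficients. Write the sum over the latter as an integral of $L(s-it,\psi)$ on $\Re s=\frac12$. The pole contributes $\preceq C$. By \eqref{LS} and \eqref{L2}, the integral contributes $\preceq(C/P)^{1/2}(H+P^{1/3}C)^{1/2}H^{1/2}$. This proves \eqref{vau}.

Dividing by $V^{1/2}$, we obtain
\[\mathcal B\preceq(Z^3/P)^{1/2}+(Z^3/P)^{1/6}+Z(HP)^{-1/4}+ZH^{-3/4}.\]
The last two terms are at most $ZP^{-1/3}$, because $H>P^{4/9}$. Since $ZP^{-1/3}=(Z/Y)P^{-\eta/3}$, the lemma follows.
\end{proof}

\subsection{Proof of part (c)}
By (b) we may assume that $P\ge N_0^{7/5}$. Each $W$ is a superposition of the functions $U_1(x)x^{iy}$, with coefficients that decay rapidly in $y$, uniformly in $N$. Our estimates involve only finitely many derivatives of $W$, and they are unaffected by a fixed enlargement of its support. So by Minkowski's inequality we may assume that $W$ is independent of $N$.

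Separate the variables as before, but with $N_0$ in place of $N$ in $X$ and with the factor $N_0/N$ included in $y$. A block then depends on $N$ only through $\psi'(N)N^{-it}$. This time put $Y=P/N_0$ and $Z=VC$. By \eqref{om} and the dual of \eqref{LS}, the sum over $N\sim N_0$ of the squared modulus of a block is
\[\preceq\frac{N_0}{m'^2}\Bigl(\frac Y{c_0m'Z}\Bigr)^{2\sigma}\Bigl(1+\frac{V^2}{N_0}\Bigr)\mathcal C,\qquad\mathcal C=\frac{\max|B|^2}V\sum_\psi\int|A|^2dt.\]
By \eqref{LS}, $\sum_\psi\int|A|^2\preceq1+V^2/P$.

If $V\le P^{2/5}$, then \eqref{Am} and \eqref{Bb} give $\mathcal C\preceq P^{-0.08(1-\Theta)}$. Otherwise, since $Y^2\le P$,
\[\mathcal C\preceq Z^2V^{-3}(1+V^2/P)\ll(Z/Y)^2P^{-1/5}.\]
Next, \eqref{Bb} gives
\[V|B|^2\preceq\min(ZV^{2\vartheta},Z^2/V)\le Z^{(1+4\vartheta)/(1+2\vartheta)}=Z^{1/(\alpha-1)}.\]
Here $1/(\alpha-1)\le\frac54$ and $Y^{1/(\alpha-1)}\le N_0^{1-\eta}$. Hence $V^2\mathcal C/N_0\preceq N_0^{-\eta}(1+Z/Y)^{13/4}$. As $\frac{13}8<\frac74$, we can sum the root mean squares of the blocks exactly as in (b). This proves (c). \qed

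\section{Proof of Proposition \ref{key}: the weight aspect}\label{weight}

\subsection{A fourth moment}
Fix a real smooth function $u$ supported in $[-1,1]$ with $\int u^2=1$. For $X^{1/4}\le L\le X^{1/2}$ and $x\asymp X$, put
\[s(x,\theta)=\sum_n\tau_2(n)u\Bigl(\frac{n-x}L\Bigr)e(n\theta),\qquad\Xi(\theta)=(1+L\|\theta\|)^{-2},\]
where $\|\theta\|$ is the distance to the nearest integer.

\begin{lemma}\label{four}
We have $s=s_0+s_1$, where
\[s_0(x,\theta)\ll L\log X\sum_{q\le\sqrt L}\frac1q\sum_{b\bmod q}\Xi\Bigl(\theta-\frac bq\Bigr),\qquad\int_{x\asymp X}\int_0^1|s_1|^4\,d\theta\,dx\ll X^{2+\e}.\]
\end{lemma}

\begin{proof}
Write $\theta=b/q+\xi$ with $(b,q)=1$, $q\le\sqrt L$ and $|\xi|\le1/(q\sqrt L)$. Apply the Voronoi formula for $\tau_2(n)e(nb/q)$ \cite[\S4.5]{IK}. Its main term is
\[s_0=\frac1q\int(\log y+2\gamma-2\log q)\,u\Bigl(\frac{y-x}L\Bigr)e(\xi y)\,dy,\]
with $\gamma$ Euler's constant, and this satisfies the stated bound.

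The Bessel functions in the dual sum have argument $4\pi\sqrt{ny}/q\gg\sqrt nX^{1/4}$. So the $K_0$ terms are negligible, and $Y_0$ may be replaced by a bounded number of terms of its asymptotic expansion. We treat the leading terms. The others carry extra powers of $q/\sqrt{ny}$ and are handled in the same way. Integration by parts lets us discard $n>M=X^{1+\e}/L$.

Let $q\sim q_0$ and $\varpi=q_0\sqrt X/L$, so that $\varpi\ge q_0$. Divide $[1,M]$ into $O(X^\e\sqrt L/q_0)$ intervals $I$, each contained in some $[M_1,2M_1]$, on which $\sqrt n$ varies by at most $\varpi$. For each sign, the contribution of $I$ is a constant times
\[s_I=q^{-1/2}\int u\Bigl(\frac{y-x}L\Bigr)y^{-1/4}e(\xi y)D_I(y)\,dy,\]
where
\[D_I(y)=\sum_{n\in I}\frac{\tau_2(n)}{n^{1/4}}e\Bigl(-\frac{n\bar b}q\pm\frac{2\sqrt{ny}}q\Bigr).\]
The phases have second derivative $O(L^{-2})$ in $y$. Hence the term $n$ is negligible unless $|\sqrt n\pm\xi q\sqrt x|\le X^\e\varpi$. For given $(x,\theta)$, only $O(X^\e)$ intervals $I$ matter. It is therefore enough to bound $\sum_I\iint|s_I|^4$. By the Hausdorff--Young and H\"older inequalities,
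\[\iint|s_I|^4\,d\xi\,dx\ll\frac{L^3}{q_0^2X}\int_{y\asymp X}|D_I(y)|^4dy.\]
We will show that
\begin{equation}\label{DI}
\sum_{q\sim q_0}\sum_b\int_{y\asymp X}|D_I(y)|^4dy\ll X^{1+\e}\varpi^4.
\end{equation}
The total for $q\sim q_0$ is then $\ll X^\e(\sqrt L/q_0)L^3q_0^{-2}\varpi^4=X^{2+\e}q_0/\sqrt L$, as required.

Expand $D_I^2$ as a sum over pairs $(n_1,n_2)$, and use $2\sqrt y/q\asymp\sqrt X/q_0$ as the variable of integration. Gallagher's lemma \cite[Lemma 1.9]{Mo} localizes $\sqrt{n_1}+\sqrt{n_2}$ to windows of length $\asymp q_0/\sqrt X$. Within one window,
\[2(n_1+n_2)=(\sqrt{n_1}+\sqrt{n_2})^2+(\sqrt{n_1}-\sqrt{n_2})^2\]
lies in an interval of length $O(X^\e\varpi^2)$. Apply the additive large sieve at the points $\bar b/q$. It bounds the left side of \eqref{DI} by $X^{1+\e}\varpi^2M_1^{-1}\mathcal N$, where $\mathcal N$ counts the quadruples in $I$ with
\[n_1+n_2=n_3+n_4,\qquad\sqrt{n_1}+\sqrt{n_2}-\sqrt{n_3}-\sqrt{n_4}\ll q_0/\sqrt X.\]
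For such a quadruple, squaring twice gives
\[|(n_1-n_3)(n_1-n_4)|=|n_1n_2-n_3n_4|\ll M_1^{3/2}q_0/\sqrt X\le X^\e\varpi\sqrt{M_1}.\]
Since $I$ contains $O(\varpi\sqrt{M_1})$ integers, the divisor bound yields $\mathcal N\ll X^\e\varpi^2M_1$. This proves \eqref{DI}.
\end{proof}

\subsection{Reduction to exponential sums}
We turn to Proposition \ref{key}(a). We may take $\eta\le\frac1{100}$. From now on $\preceq$ means $\ll$ up to a factor $Q^\e$.

If $P/kN\le Q^{-\eta}$, the result follows from \eqref{triv}. Otherwise, the hypothesis $P/kN\le k^{1/5}N^{-1/10}Q^{-\eta}$ forces $N\le k^2$, so that $k\ge Q^{1/4}$. Put $\beta=\pi lD/N$, and group the terms of $E(lp)$ according to $j=|c|m/N$. By \eqref{GJ}, it is enough to show that
\[\sum_{j\ge1}\tau_2(j)\Bigl|\sum_p(\log p)W(p/P)e(\theta_jp)\J(\beta p/j)\Bigr|\ll PQ^{-\eta'}\]
for arbitrary real numbers $\theta_j$.

By \eqref{Jb}, the terms with $\Delta(\beta p/j)\le-k^{-2/5}$ are negligible. In all other terms $j\ll P/kN\le k^{1/5}$, and in particular $P\gg k$. Those with $|\Delta|\le2k^{-2/5}$ contribute $\preceq k^{1/5+1/6-2/5}P=k^{-1/30}P$. In the rest we use \eqref{LG}, whose error term contributes $\preceq k^{1/5-3/10}P$. We may also add the higher prime powers.

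Now restrict to $j\sim R$, and insert $U(\Delta/\delta)$ for dyadic $\delta$. Here
\[1\le R\ll P/kN,\qquad k^{-2/5}\le\delta\le1.\]
It remains to prove that
\begin{equation}\label{Sig}
\Sigma:=\sum_{j\sim R}\Bigl|\sum_n\Lambda(n)v_j(n)e(f_j(n))\Bigr|\ll\delta^{1/4}PQ^{-\eta'},
\end{equation}
where, with $\Delta=\Delta(\beta x/j)$ and a fixed sign,
\[f_j(x)=\theta_jx\pm\frac{\Omega(\beta x/j)}{2\pi},\qquad v_j(x)=W\Bigl(\frac xP\Bigr)U\Bigl(\frac\Delta\delta\Bigr)\Bigl(\frac\delta\Delta\Bigr)^{1/4}.\]
The function $v_j$ is supported in an interval of length $O(\delta P)$, and $v_j^{(i)}\ll(\delta P)^{-i}$.

Put $T=QR/P$, $\K=Q^\eta$ and $Z=R\K^{1/2}$. From $R\ll P/kN$ and the two upper bounds on $P$ we get
\begin{equation}\label{par}
TR\ll P,\qquad T\gg R^3P^{1/3}\K^3,\qquad T\ge RP^{1/2}\K^{3/2}.
\end{equation}
The first two of these imply
\begin{equation}\label{par2}
R^2\K^{3/2}\ll P^{1/3},\qquad Z^2\ll P^{1/3},\qquad T\gg R^5\K^{9/2}.
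\end{equation}

We use a variant of the identities of Vaughan and Heath-Brown. Let $\mu_1$ and $\Lambda_1$ be the restrictions of $\mu$ and $\Lambda$ to $[1,Z]$. Let $\Lambda_2=\Lambda-\Lambda_1$ and $\varkappa=(\mu-\mu_1)*1$; both vanish on $[1,Z]$. Expanding $\Lambda_2*\varkappa*\varkappa$, we find that on integers greater than $Z$,
\begin{multline*}
\Lambda=\Lambda_2*\varkappa*\varkappa+2\mu_1*\log-2\mu_1*\Lambda_1*1\\
-\tfrac12\mu_1*\mu_1*(\tau_2\log)+\mu_1*\mu_1*\Lambda_1*\tau_2.
\end{multline*}
Split dyadically the variables carrying $\mu_1$, $\Lambda_1$, $\Lambda_2$ and $\varkappa$. In the first term, the smallest variable lies between $Z$ and $O(P^{1/3})$. In the other terms the split variables are at most $Z$. So either their product is $O(Z)$, or some subproduct lies between $Z$ and $O(Z^2)$.

Thus we may replace $n$ by $ab$, where $a\sim A$ has coefficients $\preceq1$, and one of the following holds.
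\begin{enumerate}
\item[(I)] $A\ll Z$, and $b$ has coefficient $1$ or $\log b$.
\item[(II)] $Z\ll A\ll P^{1/3}$, and $b$ has coefficients $\preceq1$.
\item[(III)] $A\ll Z$, and $b$ has coefficient $\tau_2(b)$ or $\tau_2(b)\log b$.
\end{enumerate}
We absorb the logarithms into the smooth weights.

Put $X=P/A$ and $J=AR$. For each of the $O(J)$ pairs $i=(a,j)$, let $F_i(x)=f_j(ax)$. Then $x^2F_i''(x)=\pm\Psi(\beta ax/j)$, where
\[\Psi(z)=\frac{z^2\Omega''(z)}{2\pi}=\frac{\kappa(\kappa-1)}{2\pi z\Delta^{1/2}},\qquad z\Psi'(z)=-\frac{\Psi(z)}\Delta.\]
For $i'=(a',j')$ let $h=|aj'-a'j|$. On the supports of the weights, the mean value theorem gives
\begin{equation}\label{der}
|F_i''|\asymp\varrho:=\frac T{\delta^{1/2}X^2},\qquad|F_i''-F_{i'}''|\asymp\varrho_h:=\frac{\varrho h}{\delta J}.
\end{equation}
The two supports meet only if $h\ll\delta J$. By the divisor bound, each $h\ge0$ arises from $\preceq J$ pairs $(i,i')$. Note also that $\delta X\gg1$ in all three cases.

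\subsection{Sums of types (I) and (II)}
In case (I), the second derivative test \cite[Corollary 8.13]{IK} and \eqref{par}--\eqref{der} bound the contribution to $\Sigma$ by
\[\preceq J(\delta X\varrho^{1/2}+\varrho^{-1/2})\ll\delta^{1/4}(RZT^{1/2}+RPT^{-1/2})\ll\delta^{1/4}P^{5/6}.\]

In case (II), put $H=RZ\delta^{3/2}$, so that $H/J\ll\delta$. Following \cite{HB}, sort the pairs $i$ into $O(J/H)$ classes, in each of which $\log(a/j)$ varies by at most $H/J$. For a given class, $b$ is confined to an interval of length $O(\delta X)$. Replace the absolute values in \eqref{Sig} by unimodular coefficients, and apply Cauchy's inequality over the classes and $b$. Two pairs in the same class have $h\ll H$. By the second derivative test, the square of the contribution is
\begin{align*}
&\preceq\frac{\delta XJ}H\cdot J\Bigl(\delta X+\sum_{1\le h\ll H}\bigl(\delta X\varrho_h^{1/2}+\varrho_h^{-1/2}\bigr)\Bigr)\\
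&\ll(\delta RP)^2\Bigl(\frac1H+\varrho_H^{1/2}+\frac1{\delta X\varrho_H^{1/2}}\Bigr).
\end{align*}
Here $\varrho_H=TZA/P^2$. Since $A\ll P^{1/3}$, \eqref{par} and \eqref{par2} give
\[R^2\varrho_H^{1/2}\ll\K^{-5/4},\qquad\frac{R^2}{X\varrho_H^{1/2}}=\Bigl(\frac{R^4A}{TZ}\Bigr)^{1/2}\ll\K^{-7/4}.\]
The contribution to $\Sigma$ is therefore $\preceq\delta^{1/4}P\K^{-1/4}$.

\subsection{Sums of type (III)}
Now $X\gg P/Z\gg P^{5/6}$ and $T\ll\K^{1/2}X$. Take
\[L=X^{1/2}\delta^{1/4}\K^{-1/4}.\]
Then $\varrho\ll L^{-2}$. Since $\delta\ge k^{-2/5}$ and $P\gg k$, we also have $X^{1/4}\le L\le X^{1/2}$ and $L=o(\delta X)$. Let $I_i$ be the interval supporting $v_j(ax)$, enlarged by $L$ at each end. Then $|I_i|\ll\delta X$, and \eqref{der} remains valid on these intervals.

Put $g_x(y)=u(\frac{y-x}L)v_j(ay)e(F_i(y))$. Two integrations by parts give $\wh{g_x}(\theta)\ll L(1+L|\theta-F_i'(x)|)^{-2}$. Since $\int u^2=1$, Fourier inversion yields
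\begin{align*}
\sum_b\tau_2(b)v_j(ab)e(F_i(b))&=\frac1L\int_{I_i}\int_\R\wh{g_x}(\theta)s(x,\theta)\,d\theta\,dx\\
&\ll\int_{I_i}\int_0^1|s(x,\theta)|\,\Xi(\theta-F_i'(x))\,d\theta\,dx.
\end{align*}
So the contribution to $\Sigma$ is $\preceq\iint\mathfrak m\,(|s_0|+|s_1|)$, where
\[\mathfrak m(x,\theta)=\sum_i\mathbf 1_{I_i}(x)\,\Xi(\theta-F_i'(x)).\]

We use two elementary estimates. The first is
\[\int_0^1\Xi(\theta-\theta')\Xi(\theta-\theta'')\,d\theta\ll L^{-1}\Xi(\theta'-\theta'').\]
The second says that if $|g'|\asymp\varrho'$ on an interval $I$, and $L'\ge1$, then
\[\int_I(1+L'\|g(x)\|)^{-2}dx\ll(|I|+1/\varrho')/L'.\]

Consider $s_0$. We have $\sum_{b\bmod q}\Xi(\theta-b/q)\ll(1+\frac Lq\|q\theta\|)^{-2}$. Applying the second estimate to $g=qF_i'$, we get
\[\iint\mathfrak m|s_0|\preceq J\sum_{q\le\sqrt L}\frac1L\Bigl(\delta X+\frac1{q\varrho}\Bigr)
\preceq\delta^{1/4}P\Bigl(\frac{R\K^{1/8}}{X^{1/4}}+\frac{RX^{1/2}\K^{1/4}}T\Bigr).\]
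By \eqref{par2} and the last inequality in \eqref{par}, this is $\ll\delta^{1/4}P(P^{-1/24}+\K^{-5/4})$.

Next consider $s_1$. Clearly $\iint\mathfrak m\ll\delta JX/L=\delta RP/L$. The two estimates and \eqref{der} give
\[\iint\mathfrak m^2\preceq\frac JL\Bigl(\delta X+\frac1L\sum_{1\le h\ll\delta J}\bigl(\delta X+\varrho_h^{-1}\bigr)\Bigr)\preceq\frac{\delta RP}L\Bigl(1+\frac{\K^{3/4}RP}{X^{1/2}T}\Bigr),\]
where we used $T\ll\K^{1/2}X$. By H\"older's inequality and Lemma \ref{four},
\begin{align*}
\Bigl(\iint\mathfrak m|s_1|\Bigr)^4&\le\Bigl(\iint\mathfrak m\Bigr)^2\iint\mathfrak m^2\iint|s_1|^4\\
&\preceq\Bigl(\frac{\delta RP}L\Bigr)^3X^2\Bigl(1+\frac{\K^{3/4}RP}{X^{1/2}T}\Bigr)
\ll\delta P^4\Bigl(\frac{\K^{3/4}R^3}{P^{1/2}}+\frac{\K^{3/2}R^4}T\Bigr).
\end{align*}
By \eqref{par2} this is $O(\delta P^4\K^{-3/2})$. This proves \eqref{Sig}, and completes the proof of Proposition \ref{key}. \qed

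\end{document}
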